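# Monotone Evaluation of Graph Database Queries: Time Vs. Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A query evaluator can store an intermediate result or compute it again. We determine the resulting trade-off for monotone algorithms. For every conjunctive query and every real $\sigma\ge 0$, we give a computable number $\tau_\sigma$ such that the optimal time with memory $O(n^\sigma)$, on databases with $n$ elements, is $n^{\tau_\sigma\pm o(1)}$. Plans that tile loops and materialize tables attain this bound. The lower bound is unconditional, and it holds even if memory cells contain real numbers and every monotone binary operation is allowed.

We apply the result to path queries that compare data values. For every register automaton with equality tests, the least memory exponent that permits polynomial time is an integer. It is at most one exactly when the query can be written as a regular expression with binding, and this property is decidable. So a query with nested scopes needs only linear memory, whatever its nesting depth, and every other such query needs essentially quadratic memory or more.

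## 1 Introduction

Queries on graph databases search for paths and patterns, and they often compare the data values found on the way. Consider a freight network in which an edge records the loading or unloading of a container, and carries its identifier. We may ask for a route on which each container is unloaded before the next is loaded. This can be written as a regular expression with binding (REWB) [18], a formalism in which variables have nested scopes. We may instead ask for a route on which $k$ containers travel together and leave in order of arrival. Their lifetimes overlap without nesting, and the natural formalism is a register automaton [19].

Praveen and Srivathsan [24] asked how the nesting of bindings governs expressiveness and the cost of evaluation. They found a strict hierarchy of languages, but no matching separation in cost. The usual classes do not even separate REWBs from register automata: both have PSPACE-complete evaluation, and NL-complete data complexity [18, 19].

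The difference appears when time and memory are measured together. This raises a question that is basic already for queries without iteration: *what is the best running time for a given query within a given amount of memory?* A superpolynomial lower bound for unrestricted algorithms on a fixed path query would separate L from NL. We answer the question for monotone algorithms, a model that includes evaluation by joins, projections and unions on dense tables, and dynamic programming over the usual semirings.

*Contributions:*

1. We determine the exact time exponent of every union of conjunctive queries, at every memory exponent (Theorem 3.2 and Corollary 3.4).
2. For every register automaton with equality tests, we determine which memory exponents permit polynomial time. We obtain the time exponent exactly for paths of bounded length, and up to a factor depending only on the memory exponent for all paths (Theorem 4.1).
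3. Such an automaton is equivalent to an REWB iff it can be evaluated in polynomial time and linear memory. This is decidable (Theorem 4.4).
4. Every positive integer is the least memory exponent of some path query (Theorem 4.5).

The lower bound extracts a query plan from an arbitrary monotone program. Its inputs are those used in lifting theorems [11, 27], and its use of sunflowers goes back to Razborov [28]. The recursive subdivision of time follows Beame, Beck and Impagliazzo [2]. The new step is to follow the branching of a family of inputs through this subdivision, and to read off tile sizes from it. A duality of Nešetřil and Ossona de Mendez [21, 22] then gives a plan with no loss in either exponent.

*Related work:* Darwiche [5] and Deeds, Merkl, Pichler and Suciu [7] give algorithms that trade memory for time on decompositions. Tiling is a classical way to fit a computation in memory [13]. Pilipczuk and Wrochna [23] relate the memory of dynamic programming to a complexity conjecture, and lower bounds for single-pass algorithms appear in [4]. The two ends of our curve are treedepth and treewidth plus one, which are the exponents of monotone arithmetic formulas and circuits [16]. For reachability, there are tight bounds on monotone depth [15] and on time and space in jumping automata [9]. Beck [3] discusses time and space in monotone circuits, and trade-offs between size and depth are proved in [6, 12]. Our passage from derivations to plans parallels the characterization of local consistency by treewidth [1]. We know of no earlier bounds that match along the whole curve for every query.

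## 2 Preliminaries

### 2.1 Patterns and Data Path Queries

A *pattern* is a finite hypergraph $H=(V,E)$ whose edges are nonempty, may repeat, and cover $V$. An *instance* $U$ of $H$ has finitely many elements, each with a *sort* in $V$. For every $e\in E$ it has a set $U_e$ of tuples, each containing one element of every sort in $e$. A *solution* chooses one element of every sort so that its restriction to each $e$ is in $U_e$. Homomorphisms preserve sorts and tuples. The *graph* of a pattern or instance joins two vertices if they occur in a common edge or tuple.

A *data graph* has edges labeled by a letter from a finite alphabet and a value from an infinite set. Its paths spell *data words*. REWBs are generated by
$$e ::= \emptyset\mid\varepsilon\mid a\mid a[c]\mid e+e\mid e\cdot e\mid e^*\mid a{\downarrow_x}(e).$$
The expression $a{\downarrow_x}(e)$ reads the letter $a$ and binds its value to $x$ within $e$. The expression $a[c]$ reads $a$ if its value satisfies $c$, a Boolean combination of tests $x^=$ and $x^{\ne}$. Queries have no free variables.

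A *positive register automaton* has finitely many states and registers, the registers being initially empty. A transition $(s,a,I,O,s')$ reads $\binom ad$, requires every register in $I$ to hold $d$, and stores $d$ in the registers in $O$. The language $L(Q)$ of such an automaton $Q$ is closed under arbitrary maps on data values.

### 2.2 Monotone Programs

A *monotone program* is a sequence of gates. A gate loads an input bit, is a real constant, or applies a nondecreasing function $\mathbb R^2\to\mathbb R$ to two earlier gates. These are the monotone real circuits of [25], with an order of evaluation. The program is *Boolean* if it uses only $0,1,\wedge,\vee$. It *decides* a problem if its last gate is larger on every yes-instance than on every no-instance.

Its *time* is the number of gates. A gate is *alive* at a point of the sequence if it is computed before that point and used after it. The *memory* is the largest number of gates alive at once. Input bits may be loaded repeatedly.

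We consider three kinds of problems, each with a size parameter $n$.

- $\mathrm{CSP}(H)$ asks whether an instance with a copy of $[n]$ for each sort has a solution. There is one input bit per possible tuple.
- A Boolean union of conjunctive queries is evaluated on a database with $n$ elements, encoded in the same way.
- A path query is evaluated on a data graph with $n$ nodes and $n$ values. There is one bit per possible edge, and further bits mark sources and targets. The question is whether some path from a source to a target spells a word of the language.

For a problem $P$, let $\mathrm{time}_\sigma(P)$ be the infimum of all $t$ such that $P$ has monotone programs with memory $O(n^\sigma)$ and time $O(n^t)$. It may be infinite. Hidden constants may depend on the query and the exponents.

## 3 Complexity of Evaluating Patterns

Let a variable of weight $w(v)\in[0,1]$ range over $n^{w(v)}$ values, and write $w(X)=\sum_{v\in X}w(v)$. An evaluator can enumerate all assignments. It can *tile*, by cutting the domains into smaller blocks and looping over all combinations of blocks. It can also *materialize* one side of a separation as a table, provided the table fits in memory.

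A *separation* of a graph $G$ on $V$ is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. It is *proper* if $A,B\neq V$. Let $G_A$ be $G[A]$ with $A\cap B$ made into a clique, and define $G_B$ likewise.

**Definition 3.1.** For $\sigma\geq 0$, let $\tau_\sigma(G,w)$ be the minimum of $w(V)$ and of all the numbers
$$w(V)-w'(V)+\max\{\tau_\sigma(G_A,w'),\ \tau_\sigma(G_B,w')\},$$
where $0\le w'\le w$ and $(A,B)$ is a proper separation with $w'(A\cap B)\le\sigma$. For a pattern $H$ with graph $G$, put $\tau_\sigma(H)=\tau_\sigma(G,\mathbf 1)$.

There are finitely many ways to choose the separations throughout this recursion. Each leaves a linear program in the weights, feasible for all $\sigma\ge0$. Hence the minima exist, and $\tau_\sigma(H)$ is a computable, continuous, piecewise linear function of $\sigma$. For example, the path on four vertices has $\tau_\sigma=3-\sigma$ for $0\le\sigma\le1$.

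**Theorem 3.2.** *For every pattern $H$ and every $\sigma\ge0$,*
$$\mathrm{time}_\sigma(\mathrm{CSP}(H))=\tau_\sigma(H).$$
*This exponent is attained by Boolean programs.*

Appendix A proves the next lemma, and derives the corollary from the theorem.

**Lemma 3.3.** *The function $\tau=\tau_\sigma$ has the following properties.*

1. *$w(C)\le\tau(G,w)\le w(V)$ for every clique $C$.*
2. *$\tau(G,w)\le w(V)-w'(V)+\tau(G,w')$ whenever $w'\le w$.*
3. *Passing to a subgraph does not increase $\tau$.*
4. *$\tau(G,w)\le\max\{\tau(G_A,w),\tau(G_B,w)\}$ for every separation with $w(A\cap B)\le\sigma$.*

A union of conjunctive queries is *reduced* if its disjuncts are cores and none maps homomorphically to another. Every union has an equivalent reduced one. The pattern of a disjunct has one edge per atom.

**Corollary 3.4.** *A reduced union with patterns $H_1,\dots,H_m$ has $\mathrm{time}_\sigma=\max_i\tau_\sigma(H_i)$.*

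### 3.1 Upper Bounds

**Lemma 3.5.** *$\mathrm{CSP}(H)$ has Boolean programs with memory $O(n^\sigma)$ and time $O(n^{\tau_\sigma(H)})$.*

*Proof.* We solve a more general task by induction on the number of vertices. We are given $(G,w)$, domains of size at most $\lceil n^{w(v)}\rceil$, and constraints on cliques of $G$, available as input or as stored tables. We must add the projection of the solutions on a clique $C$ to an existing table. We claim that time $O(n^{\tau_\sigma(G,w)})$ and additional memory $O(n^\sigma)$ suffice.

If the minimum in Definition 3.1 is $w(V)$, enumerate all assignments. Otherwise take the optimal $w'$ and $(A,B)$. Every clique lies in one side, so assume $C\subseteq A$ and assign each constraint to a side containing it. Cut the domains into blocks of size at most $\lceil n^{w'(v)}\rceil$. For each of the $O(n^{w(V)-w'(V)})$ combinations of blocks, clear a table on $A\cap B$ and fill it by recursion on $G_B$. Then use it as a constraint in the recursion on $G_A$.

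The table has $O(n^\sigma)$ entries, and Lemma 3.3(1) bounds the time to clear it. This proves the claim. Apply it with $C=\emptyset$. ∎

### 3.2 Lower Bounds

By Lemma 3.3, $\tau_\sigma(H)$ is the maximum over the components of $H$. The input bits of the other components can be set to $1$, so assume that $H$ is connected. Put $h=|V|$. We start with one finite instance that is hard for all plans.

**Lemma 3.6** (after [21, 22]). *There is an instance $\Phi$ without a solution, such that every instance without a solution and of treewidth less than $h$ maps homomorphically to $\Phi$.*

*Proof idea.* Color an instance so that any $h$ colors induce bounded treedepth. Up to homomorphic equivalence there are finitely many such parts, and $\Phi$ records an image in each. The details are in Appendix A. ∎

Let $Z_v$ be the set of elements of $\Phi$ of sort $v$. It is nonempty, because a single element with no tuples maps to $\Phi$. Put $Z=\prod_vZ_v$ and $q=|Z|$, which is independent of $n$. A *relation* is a subset $R\subseteq Z$, and $\mathrm{dep}(R)$ is the set of coordinates on which membership in $R$ depends. We write $\bot$ for the empty relation.

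An assignment $x\in[n]^V$ gives a yes-instance, whose only tuple for $e$ is $x|_e$. A family $y$ of maps $y_v:[n]\to Z_v$ gives a no-instance, containing the tuple $a$ for $e$ iff $y(a)\in\Phi_e$. Write $g(x)$ and $g(y)$ for the values of a gate $g$ on these instances. The next lemma turns a program into one refutation of $\Phi$ for each $x$.

**Lemma 3.7.** *Given a monotone program for $\mathrm{CSP}(H)$ with $N=n^{O(1)}$ gates, there are relations $R(g,x)$, for all gates $g$ and all $x\in[n]^V$, with these properties.*

- *(a) For the last gate, $R(g,x)=\bot$.*
- *(b) If $g$ has arguments $g_1,g_2$, then $R(g,x)\supseteq R(g_1,x)\cap R(g_2,x)$.*
- *(c) If $g$ is a constant, then $R(g,x)=Z$. If $g$ loads the tuple $a$ for $e$, then $R(g,x)\supseteq\{z:z|_e\in\Phi_e\}$, and $R(g,x)=Z$ unless $x|_e=a$.*
- *(d) For all $g$ and $v$, the set $\{x_v: v\in\mathrm{dep}(R(g,x))\}$ has size at most $\lambda=O(\log^h n)$.*

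*Proof.* For a set $Y$ of families $y$, define
$$R(g,x)=Z\setminus\{y(x): y\in Y,\ g(y)<g(x)\}.$$
Property (b) follows from monotonicity, and (c) from the definition of the instances. Property (a) holds if $Y$ omits less than a fraction $1/q$ of all families, since then $y(x)$ takes every value in $Z$. We start with all families and delete some to obtain (d). Deletions can only enlarge the relations.

Put $m=\lceil q\ln(2Nn^hq^3)\rceil$. A *sunflower* consists of assignments $x^1,\dots,x^m$ that agree on a set $K\subseteq V$ and are pairwise different at each other coordinate. It is *bad* for $g$ if all $R(g,x^i)$ equal one relation $R$, and $R$ depends on some $v\notin K$.

While a bad sunflower exists, delete every $y$ for which the restrictions of $y(x^1),\dots,y(x^m)$ fail to cover $\prod_{u\notin K}Z_u$. For a uniformly random $y$, these restrictions are independent and uniform. So we delete at most a fraction $qe^{-m/q}$ of all families.

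This step strictly enlarges a relation. Indeed, choose $z\notin R$ and $z'\in R$ differing only at $v$, and suppose that $x^1$ minimizes $g(x^i)$. If $z$ is still outside $R(g,x^1)$, some remaining $y$ has $y(x^1)=z$ and $g(y)<g(x^1)$. Since $y$ remains, $y(x^i)=z'$ for some $i$. But $g(y)<g(x^i)$, contradicting $z'\in R$.

There are therefore at most $Nn^hq$ steps, and together they delete at most a fraction $1/(2q)$.

Suppose that at the end a set in (d) has more than $2^qh!\,m^h$ elements. Then more than $h!\,m^h$ assignments, with distinct values at $v$, share a relation that depends on $v$. View each as the $h$-element set $\{(u,x_u):u\in V\}$. By the sunflower lemma [10], any family of more than $h!\,m^h$ such sets has $m$ members whose pairwise intersections are all equal. They form a bad sunflower, a contradiction. ∎

We next describe refutations that respect the budgets of a plan. Fix $\sigma',t'$. Put $\mathrm{cost}(w)=h-w(V)$, and call a relation $R$ *$w$-small* if $w(\mathrm{dep}(R))\le\sigma'$.

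**Definition 3.8.** Judgments $\mathcal S\vdash_wR$, where $\mathcal S$ is a set of relations, are generated by three rules.

- **Base.** Suppose $\mathrm{cost}(w)\le t'$ and $\mathrm{dep}(R)\subseteq B$, where $B=w^{-1}(0)$. Suppose $R$ contains every $z$ that satisfies $z|_e\in\Phi_e$ for all $e\subseteq B$ and belongs to all $R'\in\mathcal S$ with $\mathrm{dep}(R')\subseteq B$. Then $\mathcal S\vdash_wR$.
- **Tile.** If $\mathcal S\vdash_{w'}R$ and $w'\le w$, then $\mathcal S\vdash_wR$.
- **Cut.** Suppose $\mathcal S\cup\mathcal T\vdash_wR$, and every $R'\in\mathcal T$ is $w$-small and satisfies $\mathcal S\vdash_wR'$. Then $\mathcal S\vdash_wR$.

The weights will come from families of assignments. Fix an order on $V$. A nonempty $F\subseteq[n]^V$ is *regular with weight $w$* if, in its tree of prefixes, every node at the level where $v$ is chosen has exactly $n^{w(v)}$ children. We use three facts.

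- **(F1)** $|F|=n^{w(V)}$, and a regular subfamily has weight $w'\le w$.
- **(F2)** Prescribe a set of at most $\lambda$ values for each $v\in P$. At most a fraction $\lambda^{|P|}n^{-w(P)}$ of $F$ takes its values on $P$ in these sets.
- **(F3)** Every nonempty family $F$ has a regular subfamily of size at least $|F|/(1+\ln n)^h$.

The first is immediate, and the second follows by sampling a branch one level at a time. For the third, let $N_j$ count the prefixes of length $h-1$ with at least $j$ children. As $\sum_{j\le n} N_j=|F|$, some $j$ has $jN_j\ge|F|/(1+\ln n)$. Keep $j$ children of each such prefix, and apply induction to these prefixes.

**Lemma 3.9.** *Fix $\sigma\ge0$ and $t,\delta>0$, and take $\sigma'=\sigma+2\delta$ and $t'=t+2\delta$. If, for a sufficiently large $n$, $\mathrm{CSP}(H)$ has a monotone program with memory at most $n^\sigma$ and time at most $n^t$, then $\emptyset\vdash_{\mathbf 1}\bot$.*

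*Proof.* Suppose not. Put $M=\lceil n^\delta\rceil$ and $d=\lceil t/\delta\rceil$. Prefix the program with unused constants so that it has $M^d$ gates, and apply Lemma 3.7.

For $i=0,\dots,d$, we find an interval $J$ of $M^{d-i}$ gates, a regular family $F$ with weight $w$, a set $\mathcal S$ and a relation $R$ such that:

1. $\mathrm{cost}(w)\le i\delta+o(1)$;
2. $\mathcal S\nvdash_wR$;
3. for every $x\in F$, all gates $g$ alive at the start of $J$ have $R(g,x)\in\mathcal S$, and some $g\in J$ has $R(g,x)=R$.

For $i=0$, take the whole program, $F=[n]^V$, $\mathcal S=\emptyset$ and $R=\bot$.

For the induction step, cut $J$ into $M$ equal intervals. At most $Mn^\sigma$ gates are alive at their starts. By (d) and (F2), the fraction of $x\in F$ for which one of these gates has a relation that is not $w$-small is at most
$$Mn^\sigma\cdot2^h\lambda^h\,n^{-\sigma'}=o(1).$$
Discard these $x$. Let $\mathcal S'$ be $\mathcal S$ together with all $w$-small $R'$ such that $\mathcal S\vdash_wR'$.

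For each remaining $x$, take the first gate $g\in J$ with $\mathcal S\nvdash_wR(g,x)$. It exists by 2 and 3. Let $J'$ be the small interval containing it, and put $R'=R(g,x)$. Consider a gate alive at the start of $J'$. If it precedes $J$, its relation for $x$ is in $\mathcal S$. Otherwise it lies in $J$ before $g$, so its relation is derivable and $w$-small. In both cases the relation is in $\mathcal S'$.

There are at most $M2^q$ pairs $(J',R')$. Keep the assignments with the most frequent pair, and use (F3) to pass to a regular subfamily $F'$ with weight $w'$. Then $|F'|\ge n^{-\delta-o(1)}|F|$, which gives 1, and we have checked 3. Since $w'\le w$, a judgment $\mathcal S'\vdash_{w'}R'$ would give $\mathcal S'\vdash_wR'$ by Tile, and then $\mathcal S\vdash_wR'$ by Cut. So 2 holds as well.

At $i=d$, the interval is a single gate $g$, and $R(g,x)=R$ throughout $F$. Choose a set $B$ as follows.

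- If $R=Z$, take $B=\emptyset$.
- If $R\ne Z$ and $g$ loads a tuple for $e$, take $B=\mathrm{dep}(R)\cup e$. By (c), $F$ is constant on $e$.
- Otherwise $g$ has two arguments, both alive at the start of $J$. Some pair $R_1,R_2\in\mathcal S$ occurs as their relations on at least a fraction $4^{-q}$ of $F$. Take $B=\mathrm{dep}(R)\cup\mathrm{dep}(R_1)\cup\mathrm{dep}(R_2)$.

For each $v\in B$, a constant fraction of $F$ takes at most $\lambda$ values at $v$. So $w(v)=o(1)$ by (F2). Lowering $w$ to zero on $B$ leaves its cost at most $d\delta+o(1)\le t'$. By (b) and (c), Base derives $R$ from $\mathcal S$ at this weight. Tile now contradicts 2. ∎

A derivation may forget a variable and use it again later, so it need not be a plan for $H$. The choice of $\Phi$ removes this difficulty.

**Lemma 3.10.** *If $\emptyset\vdash_{\mathbf 1}\bot$, then $\tau_{\sigma'}(H)\le t'$.*

*Proof.* We identify a relation with its projection on the coordinates on which it depends. To each derivation of $\mathcal S\vdash_wR$ we attach an instance $U$ with some extra tuples. There is a *root*, with one element of each sort in $\mathrm{dep}(R)$. There are also *assumptions*, each labeled by some $R'\in\mathcal S$ and having one element of each sort in $\mathrm{dep}(R')$.

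We also attach a graph $G$ on the elements, in which all ordinary and extra tuples are cliques. Elements inherit the weights of their sorts. We ensure that:

- (i) every homomorphism $U\to\Phi$ that sends each assumption into its label sends the root into $R$;
- (ii) $G$ has treewidth less than $h$;
- (iii) $\tau_{\sigma'}(G[W],w)\le t'-\mathrm{cost}(w)$ for every set $W$ of elements of distinct sorts.

For Base, take the complete graph on $B$, with the tuples and assumptions mentioned in the rule. All its weights are zero, so the three properties hold.

For Tile, keep the same objects. As the sorts in $W$ are distinct,
$$w(W)-w'(W)\le\mathrm{cost}(w')-\mathrm{cost}(w).$$
So (iii) follows from Lemma 3.3(2).

For Cut, start with the objects for $\mathcal S\cup\mathcal T\vdash_wR$. Replace each assumption labeled $R'\in\mathcal T$ by a fresh copy of the objects for $\mathcal S\vdash_wR'$, identifying the root of the copy with that assumption. This preserves (i). The graphs are glued along cliques, which preserves (ii). These cliques have weight at most $\sigma'$, so repeated use of Lemma 3.3(4) gives (iii).

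For $\emptyset\vdash_{\mathbf 1}\bot$, property (i) says that $U$ has no homomorphism to $\Phi$. By (ii) and Lemma 3.6, $U$ has a solution $W$. Then $G[W]$ contains the graph of $H$, and the claim follows from (iii) and Lemma 3.3(3). ∎

*Proof of Theorem 3.2.* Lemma 3.5 is the upper bound. Suppose memory $O(n^\sigma)$ and time $O(n^t)$ suffice, and let $\delta>0$. For large $n$ these bounds are below $n^{\sigma+\delta}$ and $n^{t+\delta}$. Lemmas 3.9 and 3.10 give $\tau_{\sigma+3\delta}(H)\le t+3\delta$. By continuity, $\tau_\sigma(H)\le t$. ∎

## 4 Memory and the Expressive Power of Nested Bindings

Let $Q$ be a positive register automaton. A word $u\in L(Q)$ is *minimal* if it is not the image, under a map on values, of a word in $L(Q)$ with more distinct values. Every accepted word is the image of a minimal one.

The pattern $H_u$ of $u=\binom{a_1}{d_1}\cdots\binom{a_p}{d_p}$ has the *path vertices* $0,\dots,p$ and one further vertex for each distinct value. Its edges are $\{0\}$, $\{p\}$ and the triples $\{i-1,i,d_i\}$. Define
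$$\tau_\sigma(Q)=\sup\{\tau_\sigma(H_u): u\text{ is minimal}\}.$$

**Theorem 4.1.** *Let $\sigma\ge0$ and $k=\lfloor\sigma\rfloor$. Then*
$$\tau_\sigma(Q)\ \le\ \mathrm{time}_\sigma(Q)\ \le\ \mathrm{time}_k(Q)\ \le\ \frac{(k+1)^2}{k+1-\sigma}\,\tau_\sigma(Q)+k .$$
*If only paths of length at most a fixed $p$ are allowed, the time exponent is exactly the maximum of $\tau_\sigma(H_u)$ over minimal words of length at most $p$.*

With $r$ registers, a search through all configurations takes polynomial time and memory $O(n^{r+1})$. So by the theorem there is a least $\sigma$ that permits polynomial time, and it is an integer. We call it the *memory exponent* of $Q$.

The upper bound must handle infinitely many patterns together. We use Rambaud's $j$-treedepth $\mathrm{td}_j$ [26]. It is the largest graph parameter that is zero on the empty graph, drops by at most one when a vertex is deleted, and satisfies $\mathrm{td}_j(G)\le\max\{\mathrm{td}_j(G_1),\mathrm{td}_j(G_2)\}$ for clique-sums on fewer than $j$ vertices. We need two results from [26].

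- **(D1)** $\mathrm{td}_j(G)$ is the least maximum bag size of a *$j$-dismantable* tree decomposition. Such a decomposition is a single empty bag, or becomes $j$-dismantable on removing a vertex common to all bags, or splits into two $j$-dismantable ones at a tree edge whose two bags share fewer than $j$ vertices.
- **(D2)** A class with $j\times\ell$ grid minors for all $\ell$ has unbounded $\mathrm{td}_j$. The case $j=2$ is due to [14].

The next two lemmas are proved in Appendix B.

**Lemma 4.2.** *For $k=\lfloor\sigma\rfloor$, every graph satisfies $\mathrm{td}_{k+1}(G)\le\frac{k+1}{k+1-\sigma}\,\tau_\sigma(G,\mathbf 1)$.*

*Proof idea.* Delete a vertex when its weight falls to $\sigma/(k+1)$. A separator of weight at most $\sigma$ then keeps at most $k$ vertices. ∎

**Lemma 4.3.** *If $\mathrm{td}_{k+1}(H_u)\le t$ for all minimal $u$, then $Q$ has Boolean programs with memory $O(n^k)$ and time $O(n^{(k+1)t+k})$.*

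*Proof idea.* Partial matches have finitely many types. Keep a stack of at most $t$ elements, and at each stack level a table of the matches that mention at most $k$ other elements. ∎

*Proof of Theorem 4.1.* The last inequality follows from the two lemmas, and the middle one is trivial.

For the first, take a minimal word $u$ of length $p$ and an instance of $H_u$. Build a data graph with nodes $(i,b)$ and values $(d,b)$, for $b\in[n]$. Join $(i-1,b)$ to $(i,b')$, with letter $a_i$ and value $(d_i,b'')$, iff the instance has the tuple $(b,b',b'')$ for the $i$th triple. Mark sources and targets according to the two unary edges.

A path from a source to a target spells a word that maps onto $u$. If this word is accepted, minimality forces each $d$ to occur with only one second component, so the path gives a solution. Conversely, a solution gives a renamed copy of $u$. The graph has $O(n)$ nodes and values, and each of its bits is zero or a bit of the instance. Theorem 3.2 gives $\mathrm{time}_\sigma(Q)\ge\tau_\sigma(H_u)$.

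The same reduction applies when lengths are bounded. There are then finitely many minimal words up to renaming, and Lemma 3.5 evaluates them in turn. ∎

We can now identify the queries that have nested scopes. For a value $d$ in a word, let $\mathrm{first}(d)$ and $\mathrm{last}(d)$ be its first and last positions. Write $d\to d'$ if $\mathrm{first}(d)<\mathrm{first}(d')<\mathrm{last}(d)$. A *chain* is a sequence $d_1\to d_2\to\dots\to d_c$.

**Theorem 4.4.** *For a positive register automaton $Q$, the following are equivalent, and it is decidable whether they hold.*

1. *$L(Q)$ is defined by an REWB.*
2. *$Q$ has Boolean programs with polynomial time and memory $O(n)$.*
3. *$\mathrm{time}_\sigma(Q)$ is finite for some $\sigma<2$.*
4. *Chains in the minimal words of $Q$ have bounded length.*

*Proof idea.* An REWB is evaluated by passing sets of nodes through the expression and looping over the value of each binding. Long chains give long $2\times\ell$ grid minors, which rule out 3. Short chains allow the lifetimes of values to be extended to nested scopes of bounded depth. Appendix B has the full proof. ∎

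Finally, return to the freight example. Let $Q_k$ accept the words
$$\binom b{d_1}\cdots\binom b{d_k}\ \binom a{d_1}\binom b{d_{k+1}}\ \binom a{d_2}\binom b{d_{k+2}}\cdots\binom a{d_m}\binom b{d_{k+m}},\qquad m\ge0 .$$
A positive automaton recognizes them by using $k$ registers in cyclic order.

**Theorem 4.5.** *For every $k\ge1$, the memory exponent of $Q_k$ is $k$.*

*Proof.* In a minimal word the $d_i$ are distinct. Let $p_i$ be the path vertex just after $\binom a{d_i}$. The vertices $p_i,p_{i+1}$ have a common neighbor on the path, and $p_i,p_{i+k}$ have the common neighbor $d_{i+k}$. So the patterns contain subdivided $k\times\ell$ grids for all $\ell$. By (D2), Lemma 4.2 and Theorem 4.1, memory $O(n^{k-1})$ does not permit polynomial time.

The sets $\{p_i,d_{i+1},\dots,d_{i+k-1}\}$ are separators of size $k$, and they cut the pattern into consecutive pieces of bounded size. So $\mathrm{td}_{k+1}$ is bounded, and Lemma 4.3 applies. ∎

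## 5 Summary and Open Problems

Tiling and materialization give the best exponents that any monotone program can achieve on a conjunctive query. Among path queries with equality tests, nested scopes are exactly what linear memory can handle in polynomial time. The table collects the bounds, all for monotone programs.

| Query | Memory | Time |
|---|---|---|
| Reduced union of conjunctive queries | $O(n^\sigma)$ | exponent exactly $\max_i\tau_\sigma(H_i)$ |
| Positive register automaton | $O(n^\sigma)$ | polynomial iff $\tau_\sigma(Q)<\infty$ |
| REWB of any nesting depth | $O(n)$ | polynomial |
| Positive automaton with no equivalent REWB | $O(n^{2-\epsilon})$ | not polynomial |

Several questions remain.

1. Fast matrix multiplication beats the monotone time exponent of some patterns. Can a non-monotone algorithm also lower the memory exponent of a path query?
2. For paths of unbounded length, Theorem 4.1 leaves a factor in the time exponent. It comes from rounding weights and from iterating to fixed points.
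3. The linear memory bound for REWBs allows inequality tests, but the converse uses positivity. Does the converse hold for all register automata?
4. Our bounds are in terms of the number of elements. The trade-off in terms of the number of tuples of a sparse database is open.

## A Details of Section 3

**Proof of Lemma 3.3.** We use induction on $|V|$.

For 1, the upper bound is part of the definition. For the lower bound, a clique lies in one side of any separation, and $w(C)\le w(V)-w'(V)+w'(C)$.

For 2, every choice available at $w'$ is available at $w$, with the stated extra cost.

For 3, let $G'$ be a subgraph on $V'$. The case $\tau(G,w)=w(V)$ is clear. Otherwise restrict an optimal $w'$ and $(A,B)$ to $V'$. If the restricted separation is proper, its two graphs are subgraphs of $G_A$ and $G_B$, and induction applies. If not, $G'$ is a subgraph of $G_A$ or $G_B$, and we use 2 and induction.

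For 4, use the definition if the separation is proper, and 3 otherwise. ∎

**Proof of Corollary 3.4.** For the upper bound, evaluate the disjuncts one at a time.

For the lower bound, take a disjunct $A$ with variables $V$, and an instance of its pattern. Form a database on $V\times[n]$ by entering the tuples for each atom in the relation of that atom. This database projects homomorphically to $A$. If a disjunct maps into the database, it maps to $A$, so it is $A$. Since $A$ is a core, the composition with the projection is an automorphism. Composing with its inverse gives a solution of the instance.

Conversely, a solution satisfies the query. Each database bit is zero or a bit of the instance, so Theorem 3.2 applies. ∎

**Proof of Lemma 3.6.** We use two known facts.

- There is $c\ge h$ such that every graph of treewidth less than $h$ has a $c$-coloring in which any $h$ colors induce treedepth at most $h$ [21].
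- Over a finite signature, the structures of treedepth at most $h$ fall into finitely many classes of homomorphic equivalence [20, 21].

Let $D$ be the disjoint union of representatives of the classes of instances that have treedepth at most $h$ and no solution. As $H$ is connected, $D$ has no solution.

An element of $\Phi$ of sort $v$ is a pair $(\gamma,f)$. Here $\gamma$ is a color, and $f$ assigns an element of $D$ of sort $v$ to each set $C$ of $h$ colors containing $\gamma$. A tuple is in $\Phi_e$ if, for every $C$ containing all its colors, its $C$-components form a tuple of $D_e$. A solution of $\Phi$ would use at most $h$ colors, and so would give a solution of $D$.

Let $U$ have no solution and treewidth less than $h$, and take a coloring $\gamma$ as above. For each $C$, the part of $U$ with colors in $C$ has a homomorphism $f_C$ to $D$. Then $u\mapsto(\gamma(u),\,C\mapsto f_C(u))$ is a homomorphism to $\Phi$. ∎

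## B Details of Section 4

### B.1 Evaluation of Path Queries

**Proof of Lemma 4.2.** Put $\theta=\sigma/(k+1)<1$, and let $G^w$ be the subgraph induced by the vertices of weight above $\theta$. We prove by induction on $|V|$ that
$$(1-\theta)\,\mathrm{td}_{k+1}(G^w)\le\tau_\sigma(G,w)+\sum_{v\in G^w}(1-w(v)).$$
If $\tau_\sigma(G,w)=w(V)$, the right side is at least the number of vertices of $G^w$.

Otherwise take an optimal $w'$ and $(A,B)$. Let $D$ be the set of vertices in $G^w$ but not in $G^{w'}$. At most $k$ vertices of $A\cap B$ are in $G^{w'}$, so
$$\mathrm{td}_{k+1}(G^w)\le|D|+\max\{\mathrm{td}_{k+1}(G_A^{w'}),\mathrm{td}_{k+1}(G_B^{w'})\}.$$
The claim follows from the induction hypothesis and
$$(1-\theta)|D|+\sum_{v\in G^{w'}}(1-w'(v))\le w(V)-w'(V)+\sum_{v\in G^w}(1-w(v)).$$
Now take $w=\mathbf 1$. ∎

**Proof of Lemma 4.3.** We may take $t$ to be an integer. View the input as a structure $D$ on its nodes and values, with a ternary relation for each letter and unary relations for sources and targets. View $H_u$ as a structure $S_u$ over the same signature. The answer is yes iff $S_u$ maps to $D$ for some $u\in L(Q)$, and $u$ may be taken minimal.

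The class $\{S_u:u\in L(Q)\}$ is defined by a monadic second-order (MSO) sentence. The sentence says that the structure represents a word, guesses the transitions of an accepting run, and compares the value at each test with the value at the latest store to that register.

The *type* of a structure with at most $t$ marked elements is its MSO theory up to the quantifier rank of this sentence. There are finitely many types. Consider the operations of gluing along marks, adding marked elements, adding tuples on marks, and renaming or forgetting marks. The type of the result is determined by the types of the operands [8].

A *fact* consists of a type and a tuple $\bar b$ of elements of $D$. It asserts that some structure of that type maps to $D$ with its marks sent to $\bar b$. The empty structure and the operations above give sound inference rules, whose premises are facts and input bits. An inference is *within* a set if it mentions only elements of that set.

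A *table for* $(b_1,\dots,b_i)$ has a bit for each fact that mentions at most $k$ elements outside $\{b_1,\dots,b_i\}$. It has $O(n^k)$ bits. To *saturate* it, repeat the following round as many times as it has bits.

- Apply all inferences within $\{b_1,\dots,b_i\}$.
- If $i<t$, do the following for each element $b$. Copy the table into an empty table for $(b_1,\dots,b_i,b)$, saturate that table, and copy back the facts that fit.

Facts are only added, so a further round would change nothing. Call a table with this property *stable*. The program saturates an empty table for the empty sequence. It accepts if it finds a fact without marks whose type contains the defining sentence.

The program is sound and monotone, and it holds $t+1$ tables at a time. The last level takes time $O(n^k)$, and each other level multiplies this by $O(n^{k+1})$.

For completeness, let $f:S_u\to D$ with $u$ minimal. By (D1), take a rooted $(k+1)$-dismantable decomposition with bags of size at most $t$. Each tree node has a fact. It describes the structure induced by the bags at and below that node, with the intersection with the parent bag marked and mapped by $f$. This fact follows from the facts of the children by inferences within the image of the bag.

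Consider a stage of the dismantling, with current subtree $T$ and removed vertices $v_1,\dots,v_i$. Every tree edge leaving $T$ was cut earlier, so its fact fits in a table for $(f(v_1),\dots,f(v_i))$. We claim that if such a table is stable and contains the facts of the children just outside $T$, then it contains the fact of the top node of $T$. We use induction on the rest of the dismantling.

- If $T$ is a single emptied bag, the required inferences are within $\{f(v_1),\dots,f(v_i)\}$.
- If a tree edge is cut, apply the claim to the lower part and then to the upper part.
- If a vertex $v$ is removed, apply the claim to the saturated copy for $b=f(v)$. The top fact is copied back, so by stability it was already present.

For the whole tree, the claim says that the program accepts. ∎

### B.2 Characterization of REWBs

**Proof of Theorem 4.4.**

*1 implies 2.* For every subexpression and valuation, we compute from a set of nodes the set reached by matching paths. A set takes $n$ bits. Letters, union and concatenation are immediate, and a star takes $n$ iterations. For $a{\downarrow_x}(e)$, loop over the values $d$, follow the edges labeled $\binom ad$, evaluate $e$ with $x=d$, and accumulate the results.

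Valuations are loop indices, fixed at each gate of the unrolled program. So conditions, including inequalities, only determine which bits are loaded. The time is polynomial, and a bounded number of sets is alive at once.

*2 implies 3.* Take $\sigma=1$.

*3 implies 4.* We may assume $1\le\sigma<2$. By Theorem 4.1 and Lemma 4.2, $\mathrm{td}_2(H_u)$ is bounded over minimal words $u$.

Fix an accepting run on such a word, and let $r$ be the number of registers. A value occurring both before and after some point must be in a register at that point. Otherwise its later occurrences could be replaced by a fresh value, contradicting minimality. Hence the relation $\to$ has in-degree at most $r$, and at most $(r+1)^\ell$ values reach a given value within $\ell$ steps.

If chains are unbounded, there are therefore arbitrarily long chains $d_1\to\dots\to d_\ell$ that are shortest between their ends. Write $f_j=\mathrm{first}(d_j)$ and $l_j=\mathrm{last}(d_j)$. As there are no shortcuts,
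$$f_1<f_2<l_1<f_3<l_2<\dots<f_\ell<l_{\ell-1}.$$
Take the path segments $[f_{j+1},l_j]$ as rungs. Consecutive rungs are joined by the segment $[l_j,f_{j+2}]$ and by the path $f_{j+1},d_{j+1},l_{j+1}$. This is a subdivided $2\times(\ell-1)$ grid, contradicting (D2).

*4 implies 1.* Suppose chains have at most $c$ values. A *description of depth $j$* is a state together with a partial map $\pi$ from registers to $\{x_1,\dots,x_j\}$. For $j=c,\dots,0$, we build a finite automaton on these descriptions, with expressions as labels. Kleene's construction then gives an expression $e_j[\alpha,\beta]$ for its paths from $\alpha$ to $\beta$.

Each transition $(s,a,I,O,s')$ of $Q$ contributes the following moves from $(s,\pi)$.

- For each $i\le j$ such that $\pi$ maps every register of $I$ to $x_i$, there is a move to $(s',\pi[O\mapsto x_i])$ labeled $a[x_i^=]$.
- If $I=\emptyset$ and $j<c$, put $\alpha=(s',\pi[O\mapsto x_{j+1}])$. For every $\beta$ of depth $j+1$ there is a move labeled $a{\downarrow_{x_{j+1}}}(e_{j+1}[\alpha,\beta])$. It leads to $\beta$ with the entries $x_{j+1}$ erased.

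Let $e$ be the sum of the expressions of depth $0$ from initial to final states. By induction, every word matched by $e_j[\alpha,\beta]$ under a valuation can take $Q$ from any configuration described by $\alpha$ to one described by $\beta$. So $L(e)\subseteq L(Q)$.

Conversely, fix an accepting run on a minimal word. Let the *scope* of a value $d$ run from $\mathrm{first}(d)$ to the last occurrence of any value reachable from $d$ under $\to$, including $d$. The intervals $[\mathrm{first},\mathrm{last}]$ of these values cover the scope. So any value first occurring in the scope is reachable from $d$.

It follows that scopes are nested or disjoint, and that $j$ nested scopes give a chain of at least $j$ values. Their depth is thus at most $c$. Bind a value whose scope has depth $j$ to $x_j$, and let $\pi$ record the registers that hold values with open scopes. A first occurrence has $I=\emptyset$ and uses a move of the second kind. Every other occurrence uses a move of the first kind. So $e$ matches the word. Since $e$ has only equality tests, it matches all images of minimal words, which is all of $L(Q)$.

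*Decidability.* Consider a sequence of transitions from an initial to a final state that never tests an empty register. Its *generic word* has only the equalities forced by its tests. Every minimal word is the generic word of each of its accepting runs.

Equality of values in a generic word is MSO-definable on the sequence, since it is the equivalence generated by linking tests to the latest stores. Minimality is definable too: no accepting sequence with the same letters gives a strictly finer equivalence. So is the statement that a set of positions consists of the first occurrences of a chain.

By Büchi's theorem (see [17]), the minimal sequences with a marked chain form an effectively regular language. Chains are unbounded iff a trimmed automaton for this language has a cycle containing a marked letter. This can be checked. ∎
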